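\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nn}{\mathbf n}
\newcommand{\nb}{\overline{\mathbf n}}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Short Exponential Sums for Maass Forms\\by Counting Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of J\"a\"asaari and Vesalainen for short linear exponential sums involving the Fourier coefficients of a Maass form. Away from rational points, it comes down to the Cauchy--Schwarz inequality on $\mathrm{PSL}(2,\mathbb Z)\backslash\mathrm{PSL}(2,\mathbb R)$ and an elementary count of integer matrices. Near rational points, we apply Voronoi summation once and take absolute values. No saddle points, transformation formulae or non-linear sums are needed.

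The resulting bound does not involve the exponent towards the Ramanujan--Petersson conjecture, and it is sharp for lengths between $M^{7/10+\varepsilon}$ and $M^{3/4}$. As an application, we recover the logarithm-free bound for long sums without an approximate functional equation.
\end{abstract}

\section{Introduction and the main results}

\subsection{Maass forms}

Throughout,
\[\psi(x+yi)=y^{1/2}\sum_{n\neq0}t(n)\,K_{i\kappa}(2\pi|n|y)\,e(nx)\]
is a fixed Maass cusp form for $\mathrm{SL}(2,\mathbb Z)$. Such a form is a finite linear combination of Hecke eigenforms, and Theorems \ref{main} and \ref{long} below are preserved under linear combinations. In the proofs we therefore take $\psi$ to be an even or odd Hecke eigenform.

Let $\vartheta\geqslant0$ be any exponent with $t(n)\ll n^{\vartheta+\varepsilon}$. Kim and Sarnak \cite{KS} showed that $\vartheta=7/64$ is allowed, and in particular
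\begin{equation}\label{pointwise}
t(n)\ll n^{1/4}.
\end{equation}
We also have the Rankin--Selberg asymptotics
\begin{equation}\label{RS}
\sum_{n\leqslant x}|t(n)|^2=C_\psi\,x+O(x^{3/5});
\end{equation}
see \cite{Huang} for its history and for a slightly stronger statement.

\subsection{Short sums and earlier work}

We are interested in bounds, uniform in $\alpha\in\mathbb R$, for
\[\sum_{M\leqslant n\leqslant M+\Delta}t(n)\,e(n\alpha),\qquad 1\leqslant\Delta\leqslant M.\]
The holomorphic version of this problem was treated by Jutila \cite{JutilaB}, and by Ernvall-Hyt\"onen and Karppinen \cite{EK}. Building on the latter work, Ernvall-Hyt\"onen \cite{EH} reached the bound $\Delta^{1/6}M^{1/3+\varepsilon}+\Delta M^{-1/4}$ for holomorphic cusp forms.

For Maass forms, the main result of J\"a\"asaari and Vesalainen \cite[Theorem 1]{JV} is Corollary \ref{JVcor} below. Their proof turns the sum into a short non-linear one by Voronoi summation. That sum is estimated by the argument of \cite{EK}, which rests on a transformation formula in the style of Jutila \cite{JutilaA}, and the transformation formula is derived by a long saddle-point analysis. Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ} have since found a simpler approach to non-linear sums in the holomorphic case. However, their bound does not decrease with the length of the sum, and the argument of \cite{JV} needs one that does.

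\subsection{The results}

\begin{theorem}\label{main}
Let $M\in\left[1,\infty\right[$ and $\Delta\in[1,M]$. Then, uniformly for $\alpha\in\mathbb R$,
\[\sum_{M\leqslant n\leqslant M+\Delta}t(n)\,e(n\alpha)\ll\Delta^{1/6}\,M^{1/3}\left(\frac M\Delta\right)^{\!\varepsilon}+\Delta\,M^{-1/4}.\]
\end{theorem}

The first term dominates when $\Delta\ll M^{7/10}$. Since $(M/\Delta)^\vartheta\geqslant1$, we obtain at once:

\begin{corollary}[\cite{JV}, Theorem 1]\label{JVcor}
If in addition $\Delta\ll M^{2/3}$, then, uniformly for $\alpha\in\mathbb R$,
\[\sum_{M\leqslant n\leqslant M+\Delta}t(n)\,e(n\alpha)\ll\Delta^{1/6-\vartheta}\,M^{1/3+\vartheta+\varepsilon}.\]
\end{corollary}

Theorem \ref{main} also contains Corollary 2 and Theorem 8 of \cite{JV}, which concern longer sums. For $M^{7/10+\varepsilon}\ll\Delta\ll M^{3/4}$ it matches Ernvall-Hyt\"onen's $\Omega$-result, described in \cite[Section 1.5]{JV}.

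Little extra work is needed for the principal application in \cite{JV}, whose holomorphic counterpart is due to Jutila \cite{JutilaB}.

\begin{theorem}[\cite{JV}, Theorem 7]\label{long}
For $M\in\left[1,\infty\right[$ we have, uniformly for $\alpha\in\mathbb R$,
\[\sum_{n\leqslant M}t(n)\,e(n\alpha)\ll M^{1/2}.\]
\end{theorem}

We neither use nor reprove the approximate functional equation of \cite{JV} or the estimates for rational twists given there.

\subsection{The method and its sources}

A smooth sum of length $M/T$ is an integral of an automorphic function over a horocycle arc of length $T$. We may choose this function to have $L^2$-norm about $T^{-1/6}$ and to vary slowly across a tube of dimensions $T\times T^{-1/3}\times T^{-2/3}$ around the arc. The tube has volume about one. Hence the Cauchy--Schwarz inequality saves $T^{1/6}$, provided that the tube does not overlap itself much in the quotient.

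This thickening, with these exponents, is due to Flaminio, Forni and Tanis \cite{FFT}, who combined it with the cohomological equation to bound twisted horocycle integrals. On a non-compact surface their general bound depends on the Diophantine properties of the base point, so it does not give uniformity in $\alpha$. Related uses of test vectors and geometry occur in the work of Bernstein and Reznikov \cite{BR} and Venkatesh \cite{Venkatesh}. Reznikov and Su \cite{RS} bound periods by counting lattice points.

What we add is a count of the overlaps which is uniform in the cusp (Lemma \ref{overlap}). It shows that the tube can only overlap itself too much when $\alpha$ is so close to a fraction that the dual sum in Voronoi's formula can be estimated by absolute values. The localization of that dual sum and the dyadic removal of the weight are standard, and are similar to steps in \cite{EK,JV}.

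\subsection{Notation}

We write $e(x)=e^{2\pi ix}$. Implicit constants may depend on $\psi$, on the small positive number $\varepsilon$, on the order $\nu$ of a derivative, and on the exponent $A$, which can be taken as large as we please. They never depend on $\alpha$.

Let $G=\mathrm{PSL}(2,\mathbb R)$ and $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, and put
\[\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\nb(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.\]
The elements of $G$ with non-zero lower right entry are exactly the products $\nn(x)\,\ba(y)\,\nb(v)$. The coordinates $x,y,v$ are unique, and the Haar measure is $y^{-2}\,\dd x\,\dd y\,\dd v$. For smooth $f$ on $G$, we let $Lf(g)$ be the derivative of $v\mapsto f(g\,\nb(v))$ at $v=0$.

\section{The Kirillov model and the Voronoi summation formula}

Apart from \eqref{pointwise} and \eqref{RS}, we use two standard facts about $\psi$. The first says that the Bessel function in the Fourier expansion may be replaced by any bump function.

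\begin{lemma}\label{kirillov}
For each smooth function $V$ supported in $[1/2,2]$, there is a smooth function $f$ on $\Gamma\backslash G$ such that
\[f(\nn(x)\,\ba(y))=y^{1/2}\sum_{n=1}^\infty t(n)\,V(ny)\,e(nx)\qquad(x\in\mathbb R,\ y>0),\]
and
\[\|f\|_2\ll\|V\|_2,\qquad
\|Lf\|_2\ll\sum_{\nu=0}^2\|V^{(\nu)}\|_2,\qquad
\|f\|_\infty\ll\sum_{\nu=0}^6\|V^{(\nu)}\|_2.\]
\end{lemma}

Here $f$ is the vector in the representation generated by $\psi$ which corresponds to $u^{1/2}\,V(u)$ in the Kirillov model. That model is, up to a constant, isometric to $L^2(\mathbb R^\times,\dd u/|u|)$, and the Lie algebra acts on it by differential operators of order at most two. This gives the first two bounds. The third is the Sobolev inequality of order three for cusp forms. All of this is recorded in \cite[Sections 2.1 and 2.3]{BH}; see also \cite[Chapter 4]{CPS}.

The second fact is Meurman's summation formula \cite[Theorem 2]{Meurman}.

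\begin{lemma}\label{voronoi}
Let $F\in C_{\mathrm c}^\infty(\mathbb R_+)$, $k\in\mathbb Z_+$ and $h\overline h\equiv1\pmod k$. Then
\[\sum_{n=1}^\infty t(n)\,e\!\left(\frac{nh}k\right)F(n)
=\frac1k\sum_\pm\sum_{m=1}^\infty t(\pm m)\,e\!\left(\mp\frac{m\overline h}k\right)\int\limits_0^\infty F(x)\,\mathcal B_\pm\!\left(\frac{4\pi\sqrt{mx}}k\right)\dd x,\]
where $\mathcal B_+=\pi i\,(J_{2i\kappa}-J_{-2i\kappa})/\sinh\pi\kappa$ and $\mathcal B_-=4\cosh(\pi\kappa)\,K_{2i\kappa}$.
\end{lemma}

For $z\geqslant1$ the kernels satisfy (see \cite[Sections 7.2--7.3]{Watson})
\begin{equation}\label{bessel}
\mathcal B_-(z)\ll e^{-z},\qquad
\mathcal B_+(z)=z^{-1/2}\sum_\pm e^{\pm iz}\,\omega_\pm(z),\qquad
\omega_\pm^{(\nu)}(z)\ll z^{-\nu}.
\end{equation}

\section{Estimates for smooth short sums}

\subsection{Statement of the estimates}

Fix $\varepsilon\in\left]0,1/100\right]$, let $M$ be large, and let $1000\leqslant T\leqslant M^{9/10}$. We put
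\[R=T^{1/3+\varepsilon}\qquad\text{and}\qquad\delta=R^3/M,\]
so that $10\leqslant R\leqslant T^{2/3}$ and $\delta\leqslant1/2$. A \emph{weight of order $T$} is a smooth real function $w$, supported in $[M,M+M/T]$, with $w^{(\nu)}\ll(T/M)^\nu$ for all $\nu\geqslant0$. We write
\[S(w)=\sum_{n=1}^\infty t(n)\,e(n\alpha)\,w(n).\]

To a reduced fraction $h/k$ with $k\geqslant1$ we attach the numbers
\[\eta=\alpha-h/k,\qquad Z=\sqrt M/k,\qquad\xi=k\,|\eta|\,\sqrt M,\]
which do not depend on $T$. We call the fraction \emph{$T$-close} if
\begin{equation}\label{close}
k^2\eta^2\leqslant2\delta,\qquad k^2\delta\leqslant1/R,\qquad k^2\,|\eta|\leqslant2/R,
\end{equation}
or equivalently, if
\begin{equation}\label{close2}
\xi^2\leqslant2R^3,\qquad Z\geqslant R^2,\qquad\xi\leqslant2Z/R.
\end{equation}

\begin{theorem}\label{smooth}
Let $w$ be a weight of order $T$.
\begin{enumerate}
\item If no fraction is $T$-close, then $S(w)\ll M^{1/2}\,T^{-1/6+3\varepsilon}$.
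\item If $h/k$ is $T$-close, then
\[S(w)=P_{h/k}(w)+O(M^{1/2}\,T^{-1/6+3\varepsilon})\qquad\text{and}\qquad P_{h/k}(w)\ll M^{3/4}\,T^{-1}.\]
Here $P_{h/k}$ is a linear functional independent of $T$, and for every smooth real $W$ supported in $[M,2M]$,
\begin{equation}\label{variation}
P_{h/k}(W)\ll M^{1/2}\,(1+\xi)^{-1/2}\int|W'(x)|\,\dd x.
\end{equation}
\end{enumerate}
\end{theorem}

The last assertion is needed only for Theorem \ref{long}.

\subsection{Away from rational points}

Let $J=[\alpha-\delta,\alpha+\delta]$. Our tube is
\[B=\bigl\{\nn(x)\,\ba(y)\,\nb(v):\ x\in J,\ \ 1\leqslant My\leqslant1+1/R,\ \ 0\leqslant v\leqslant R^{-2}\bigr\}.\]
The range of $y$ has mass $M/(R+1)$ with respect to $y^{-2}\,\dd y$. So the part of $B$ lying over a set $E\subseteq J$ has volume at most $|E|\,M/R^3=|E|/\delta$.

\begin{lemma}\label{overlap}
If no fraction is $T$-close, then
\[\sum_{\gamma\in\Gamma}\vol(B\cap\gamma^{-1}B)\ll\log R.\]
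\end{lemma}

\paragraph{Proof.}
Let $\gamma$ have bottom row $(c,d)$, and write $j=cx+d$. Multiplying matrices, we find for $j\neq0$ that
\begin{equation}\label{action}
\gamma\,\nn(x)\,\ba(y)\,\nb(v)=\nn(\gamma x)\,\ba(y/j^2)\,\nb(v+cy/j).
\end{equation}
Thus, at any point of $B\cap\gamma^{-1}B$,
\begin{equation}\label{conditions}
x\in J,\qquad\gamma x\in J,\qquad\bigl||j|-1\bigr|\leqslant1/R,\qquad|c|\,\delta\leqslant2R.
\end{equation}
The third condition confines $x$ to a set of measure at most $4/(R|c|)$, whence
\begin{equation}\label{volume}
\vol(B\cap\gamma^{-1}B)\ll\min\left(1,\frac1{R\,|c|\,\delta}\right).
\end{equation}
From now on we consider only those $\gamma$ for which \eqref{conditions} has a solution $x$.

Choose $\sigma\in\Gamma$ so that $\sigma^{-1}(\alpha+i\delta)$ lies in the standard fundamental domain, and let $h,k$ be the entries of its first column, with $k\geqslant0$. The imaginary part of this point is
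\[Y=\frac\delta{(k\alpha-h)^2+k^2\delta^2}\geqslant\frac{\sqrt3}2.\]
Since $\delta\leqslant1/2$, we have $k\neq0$, and $h/k$ satisfies the first condition in \eqref{close}. It must therefore violate one of the other two. We write
\[\sigma^{-1}\gamma\sigma=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.\]

\medskip\noindent\emph{The terms with $c'\neq0$.}
Let $g=\nn(\alpha)\,\ba(\delta)$. By \eqref{action} with $y=\delta$ and $v=0$,
\[g^{-1}\gamma g=\nn\!\left(\frac{\gamma x-\alpha}\delta\right)\ba(j^{-2})\,\nb\!\left(\frac{c\delta}j\right)\nn\!\left(\frac{\alpha-x}\delta\right),\]
and by \eqref{conditions} this matrix has entries $\ll1+|c|\delta$. The point $\sigma^{-1}g\,i=\sigma^{-1}(\alpha+i\delta)$ is at a bounded hyperbolic distance from $iY$, so $g=\sigma\,\ba(Y)\,g_1$ with $g_1$ in a fixed compact set. Hence
\[\begin{pmatrix}a'&b'/Y\\c'Y&d'\end{pmatrix}=g_1\,(g^{-1}\gamma g)\,g_1^{-1},\]
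and consequently $a',c',d'\ll1+|c|\delta$.

When $c'\neq0$, these three entries determine $\gamma$, and $a'd'\equiv1\pmod{c'}$. So for $K\geqslant1$ the number of such $\gamma$ with $|c|\delta\leqslant K$ is
\[\ll\sum_{1\leqslant|c'|\ll K}\ \sum_{|d'|\ll K}\frac K{|c'|}\ll K^2\log2K.\]
By \eqref{volume}, those with $|c|\delta\leqslant1$ contribute $\ll1$, and those with $K/2<|c|\delta\leqslant K$ contribute $\ll R^{-1}K\log2K$. Summing over powers of two $K\leqslant4R$ gives $\ll\log R$.

\medskip\noindent\emph{The terms with $c'=0$.}
Now $\gamma=\sigma\,\nn(\ell)\,\sigma^{-1}$ with $\ell\in\mathbb Z$, and so
\[c=-\ell k^2,\qquad j=1-\ell k^2\left(x-\frac hk\right),\qquad\gamma x-\frac hk=\frac1j\left(x-\frac hk\right).\]
The term $\ell=0$ is $\ll1$. If $k^2\delta>1/R$, then \eqref{conditions} gives $|\ell|\leqslant2R^2$, and by \eqref{volume} each $\ell\neq0$ contributes $\ll1/|\ell|$. The total is $\ll\log R$.

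Otherwise $k^2\delta\leqslant1/R$ and $k^2|\eta|>2/R$, so that $k^2\,|x-h/k|>1/R$ throughout $J$. In particular, $x$ and $\gamma x$ lie on the same side of $h/k$, and therefore $j>0$. Now \eqref{conditions} says that $|\ell|\,k^2\,|x-h/k|\leqslant1/R$, which forces $\ell=0$.\qed

\paragraph{Proof of the first part of Theorem \ref{smooth}.}
Let $N(g)$ be the number of $\gamma\in\Gamma$ with $\gamma g\in B$. By unfolding, $\int_{\Gamma\backslash G}N^2=\int_BN$ is the sum in Lemma \ref{overlap}. So for any $F\in L^2(\Gamma\backslash G)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cauchy}
\int\limits_B|F|=\int\limits_{\Gamma\backslash G}|F|\,N\ll\|F\|_2\,\sqrt{\log R}.
\end{equation}

Fix a smooth $V_0$ which is supported in $[-4,4]$ and equals $1$ on $[0,3]$. Lemma \ref{kirillov} with $V(u)=V_0(R(u-1))$ provides a function $f$ with
\[\|f\|_2\ll R^{-1/2},\qquad\|Lf\|_2\ll R^{3/2},\qquad\|f\|_\infty\ll R^6.\]
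If $1\leqslant My\leqslant1+1/R$, then $V(ny)=1$ for all $n$ in the support of $w$. For every such $y$, Fourier inversion gives
\[S(w)=y^{-1/2}\int\limits_{\mathbb R}f(\nn(x)\,\ba(y))\,\widehat w(x-\alpha)\,\dd x,\]
where
\[\widehat w(x)=\int w(u)\,e(-ux)\,\dd u\ll\frac MT\left(1+\frac{M|x|}T\right)^{\!-A}.\]
Since $M\delta/T=T^{3\varepsilon}$, the range $x\notin J$ contributes $\ll M^{1/2}/T$ to $S(w)$. For $x\in J$ we use $\widehat w\ll M/T$ and the elementary inequality
\[|f(g)|\leqslant\int\limits_0^{R^{-2}}\bigl(R^2\,|f|+|Lf|\bigr)(g\,\nb(v))\,\dd v.\]
Averaging over $y$ with respect to $y^{-2}\,\dd y$, and then applying \eqref{cauchy}, we get
\[M^{-1/2}\,S(w)\ll\frac1T+\frac RT\int\limits_B\bigl(R^2\,|f|+|Lf|\bigr)\ll\frac{R^{5/2}}T\sqrt{\log R}\ll T^{-1/6+3\varepsilon},\]
as claimed.\qed

\subsection{Near a rational point}

\paragraph{Proof of the second part of Theorem \ref{smooth}.}
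We apply Lemma \ref{voronoi} with $F(x)=w(x)\,e(\eta x)$. By \eqref{pointwise}, \eqref{bessel} and \eqref{close2}, the terms involving $\mathcal B_-$ contribute $\ll M^{1/2}\,Z\,e^{-Z}\ll M^{1/2}\,R^{-2}$, which is acceptable.

Let $Q_m(w)$ denote the $m$th term involving $\mathcal B_+$. Let $m_0$ be the least positive integer minimizing $|\sqrt m-\xi|$, so that $m_0\asymp(1+\xi)^2\ll R^3$. We define $P_{h/k}=Q_{m_0}$.

Substituting $x=Mu$, inserting \eqref{bessel}, and conjugating if $\eta<0$, we obtain
\begin{equation}\label{Qm}
Q_m(w)\ll M^{1/2}\,Z^{1/2}\,\frac{|t(m)|}{m^{1/4}}\,I_m,
\end{equation}
where
\[I_m=\sum_\pm\left|\int w(Mu)\,\Omega_\pm(u)\,e\bigl(Z(\xi u\pm2\sqrt{mu})\bigr)\,\dd u\right|\]
and $\Omega_\pm^{(\nu)}\ll1$ on $[1,2]$, uniformly in $m$ and $Z$. The trivial estimate and the second derivative test \cite[Lemma 5.1.3]{Huxley} give, respectively,
\begin{equation}\label{twobounds}
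I_m\ll T^{-1}\qquad\text{and}\qquad I_m\ll Z^{-1/2}\,m^{-1/4}\int|w'(x)|\,\dd x.
\end{equation}
The second bound and \eqref{Qm} hold for any smooth real function supported in $[M,2M]$. Taking $m=m_0$ and using \eqref{pointwise} and $Z\leqslant M^{1/2}$, we get both estimates for $P_{h/k}$.

It remains to sum over $m\neq m_0$. Put
\[\rho=\frac{R^3}Z+\frac{2\xi}T\qquad\text{and}\qquad\mathcal I=\bigl\{m\in\mathbb Z_+:|\sqrt m-\xi|\leqslant\rho\bigr\}.\]

\medskip\noindent\emph{The terms outside $\mathcal I$.}
Write $u=1+r/T$ with $0\leqslant r\leqslant1$, and let $\Lambda=Z\,|\sqrt m-\xi|/T$. As a function of $r$, the amplitude in $I_m$ has bounded derivatives. Since $|\sqrt m-\xi|>2\xi/T$, the phase has first derivative
\[\frac Z{T\sqrt u}\,\bigl(\xi\sqrt u\pm\sqrt m\bigr)\gg\Lambda,\]
and its higher derivatives are $\ll Z\sqrt m/T^2\ll\Lambda$. Repeated integration by parts gives $I_m\ll\Lambda^{-A-3}$.

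By the definition of $\rho$ we have $\Lambda\geqslant T^{3\varepsilon}$. For $m\neq m_0$ we also have
\[2\,|\sqrt m-\xi|\geqslant|\sqrt m-\sqrt{m_0}|\gg\sqrt m/m_0,\]
so that $\Lambda\gg Z\sqrt m/T^3$. Hence $I_m\ll T^{9-3\varepsilon A}\,Z^{-3}\,m^{-3/2}$. By \eqref{Qm} and \eqref{pointwise}, these terms contribute $\ll M^{1/2}/T$ in total.

\medskip\noindent\emph{The terms in $\mathcal I$.}
We may assume that $\mathcal I$ contains some $m\neq m_0$. It then contains $m_0$ as well, so it consists of at least two consecutive integers. Comparison with an integral now gives $\sum_{m\in\mathcal I}m^{-1/2}\ll\rho$.

Next, for $m\in\mathcal I$ we have
\[Z\rho\,I_m^2\ll R^3/T^2.\]
If $\rho\leqslant2R^3/Z$, this follows from the first bound in \eqref{twobounds}. Otherwise $\rho\leqslant4\xi/T$, so $\sqrt m\geqslant\xi/2$, and the second bound gives $Z\rho\,I_m^2\ll\rho/\xi\ll1/T\leqslant R^3/T^2$.

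Finally, \eqref{close2} shows that $\rho\ll R$ and $\rho\,\xi\ll R^2$. Thus $\mathcal I$ has length at most $4\rho\,(\xi+\rho)\ll R^2$, and its elements are $\ll R^3$. By \eqref{RS},
\begin{equation}\label{window}
\sum_{m\in\mathcal I}|t(m)|^2\ll R^2+R^{9/5}\ll R^2.
\end{equation}
Combining these three estimates with \eqref{Qm} by the Cauchy--Schwarz inequality, we conclude that
\[\sum_{m\in\mathcal I}|Q_m(w)|\ll M^{1/2}\,R\left(\sum_{m\in\mathcal I}\frac{Z\,I_m^2}{m^{1/2}}\right)^{\!1/2}\ll M^{1/2}\,\frac{R^{5/2}}T\ll M^{1/2}\,T^{-1/6+3\varepsilon}.\]
This completes the proof.\qed

\paragraph{Remark.}
The asymptotics \eqref{RS} enter only in \eqref{window}, and serve only to remove $\vartheta$. Using $t(m)\ll m^{\vartheta+\varepsilon}$ there instead costs a factor $T^{\vartheta+O(\varepsilon)}$ in Theorem \ref{smooth}, which leads exactly to the bound of Corollary \ref{JVcor}.

\section{Proof of Theorem \ref{main}}

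In both cases of Theorem \ref{smooth}, a weight $w$ of order $T$ satisfies
\begin{equation}\label{uniform}
S(w)\ll M^{1/2}\,T^{-1/6+3\varepsilon}+M^{3/4}\,T^{-1}.
\end{equation}
To remove the weight, fix a smooth non-increasing function $\phi$ which equals $1$ on $\left]-\infty,0\right]$ and vanishes on $\left[1/4,\infty\right[$, and put
\[\phi_{M,T}(x)=\phi\bigl(T(x/M-1)\bigr),\qquad w_T=\phi_{M,2T}-\phi_{M,T}.\]
Then $w_T$ is a weight of order $T$. When $T>M^{9/10}$, the function $\phi_{M,T}$ differs from the sharp cutoff at only $\ll M^{1/10}$ integers. Telescoping and using \eqref{pointwise}, we get for any $T_0\geqslant1000$ that
\begin{equation}\label{telescope}
\sum_{n\leqslant M}t(n)\,e(n\alpha)=S(\phi_{M,T_0})+\sum_{\substack{T=T_0,\,2T_0,\,4T_0,\ldots\\T\leqslant M^{9/10}}}S(w_T)+O(M^{7/20}).
\end{equation}

Theorem \ref{main} is trivial for bounded $M$. For $\Delta\leqslant M^{1/10}$ it follows from \eqref{pointwise}, since then $\Delta\,M^{1/4}\leqslant\Delta^{1/6}\,M^{1/3}$. After cutting the sum into at most $2000$ pieces, we may therefore suppose that $M^{1/10}\leqslant\Delta\leqslant M/2000$.

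Take $T_0=M/(2\Delta)$, apply \eqref{telescope} at $M+\Delta$ and at $M$, and subtract. The difference $\phi_{M+\Delta,T_0}-\phi_{M,T_0}$ is supported in $[M,M+2\Delta]$ and is a weight of order $T_0$. So \eqref{uniform} applies to every smooth sum that occurs, and summing the geometric series gives
\[\sum_{M<n\leqslant M+\Delta}t(n)\,e(n\alpha)\ll M^{1/2}\left(\frac\Delta M\right)^{\!1/6-3\varepsilon}+\Delta\,M^{-1/4}+M^{7/20}.\]
The last term, and a possible term $n=M$, are $\ll\Delta^{1/6}\,M^{1/3}$. Since $\varepsilon$ is arbitrarily small, the theorem follows.\qed

\section{Proof of Theorem \ref{long}}

We may assume that $M$ is large, and we use \eqref{telescope} with $T_0=1000$. For $x>0$ we have $\phi_{M,T_0}(x)=\sum_{\ell\geqslant0}V(2^\ell x/M)$, where $V(u)=\phi_{1,T_0}(u)-\phi_{1,T_0}(2u)$ is a fixed function supported in $[1/2,2]$. The last bound in Lemma \ref{kirillov} gives
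\[S(\phi_{M,T_0})\ll\sum_{\ell\geqslant0}(M/2^\ell)^{1/2}\ll M^{1/2}.\]
We apply Theorem \ref{smooth} to each $S(w_T)$. The terms $O(M^{1/2}\,T^{-1/6+3\varepsilon})$ add up to $\ll M^{1/2}$, so only the terms $P_{h/k}(w_T)$ are left.

Two distinct fractions $h/k$ and $h'/k'$ satisfy, in the obvious notation,
\begin{equation}\label{separation}
1\leqslant kk'\,|\eta-\eta'|\leqslant\frac\xi{Z'}+\frac{\xi'}Z.
\end{equation}
If both were $T$-close for the same $T$, then by \eqref{close2} the right-hand side would be at most $2\sqrt{2/R}<1$. So each $T$ has at most one close fraction.

For a given fraction, each condition in \eqref{close2} is a one-sided bound on $R$. Hence the values $T$ in \eqref{telescope} for which it is $T$-close are consecutive. The corresponding $w_T$ telescope to a function $\phi_{M,T''}-\phi_{M,T'}$ of total variation at most $2$. By \eqref{variation}, the fraction contributes $\ll M^{1/2}\,(1+\xi)^{-1/2}$ in all.

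Finally, every fraction that occurs has $1+\xi\leqslant Z/4$, by \eqref{close2} and $R\geqslant10$. If two of them had $1+\xi$ and $1+\xi'$ within a factor $2$ of each other, the right-hand side of \eqref{separation} would be at most $(2+1/2)/4<1$. Thus each dyadic range of $1+\xi$ contains at most one fraction, and the sum of $(1+\xi)^{-1/2}$ over all of them is $\ll1$.\qed

\end{document}
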